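# Martingale representation after an arbitrary random time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb G$ be the progressive enlargement of a filtration $\mathbb F$ by a random time $\tau$, and assume that $\mathbb F$-martingales remain semimartingales (hypothesis (H′)). We solve the problem, left open by Aksamit, Jeanblanc and Rutkowski, of whether martingale representation survives after $\tau$.

For the one-dimensional Brownian filtration it can fail completely. Up to an independent initial variable, every separable filtration carrying a Brownian motion occurs after $\tau$. We then characterize the filtrations for which (H′) always implies representation: they are exactly the right-constant ones. Finally, we prove a representation theorem for arbitrary $(\mathbb F,\tau)$, which confines the additional martingales to an explicit singular set. In particular, absence of arbitrage of the first kind implies representation.

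## 1. Introduction

### 1.1 The problem

Let $\mathbb F$ satisfy the usual conditions, let $\tau$ take values in $[0,\infty]$, and put
$$\mathcal G_t=\bigcap_{u>t}\big(\mathcal F_u\vee\sigma(\tau\wedge u)\big).$$
Hypothesis (H′) says that every $\mathbb F$-local martingale is a $\mathbb G$-semimartingale.

Write $\mathcal H^2(\mathbb F)$ for the $L^2$-bounded martingales null at $0$, with $\|M\|^2=\mathbb E M_\infty^2$. Under (H′), each $M\in\mathcal H^2(\mathbb F)$ has a $\mathbb G$-martingale part $\widehat M\in\mathcal H^2(\mathbb G)$. For a $\mathbb G$-stopping time $T$ and a bounded $\mathcal G_T$-measurable $\eta$, let $\mathcal J(T,\eta)$ be the process $\eta1_{\{0<T\le t\}}$ minus its $\mathbb G$-compensator. The property at stake is:

> **(R)** The martingales $\widehat M$ and $\mathcal J(\tau,\eta)$ generate $\mathcal H^2(\mathbb G)$ as a stable subspace.

Property (R) allows arbitrary jumps at $\tau$. If $\mathbb F$ is generated by a Brownian motion $W$ and $\mathcal G_\tau=\mathcal G_{\tau-}$, it says that $\widehat W$ and the compensated indicator $\mathcal J(\tau,1)$ have the predictable representation property.

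### 1.2 Previous results

Martingales *stopped at* $\tau$ are well understood. See Jeanblanc–Song [JS], Aksamit–Jeanblanc–Rutkowski [AJR] and, for general $(\mathbb F,\tau)$, Choulli–Daveloose–Vanmaele [CDV].

After $\tau$, representation theorems are known in the following cases.

- Honest times: Barlow [Ba], Jeulin [Je, Théorème 5.12], Choulli–Alharbi [CA].
- Immersion: Kusuoka [Ku], Di Tella [DT].
- Jacod's density hypotheses: Callegaro–Jeanblanc–Zargari [CJZ], and Fontana [Fo] for initial enlargements.
- The covering condition of Jeanblanc–Song [JS], which asks for local changes of measure producing immersion.
- Filtrations of point processes and step processes, with arbitrary $\tau$: Di Tella–Jeanblanc [DJ], Bandini–Confortola–Di Tella [BCD].

Section 4.1 of [AJR] states that "the study of the problem of a representation after $\tau$ under the postulate that hypothesis (H′) holds is still open". The problem for general $(\mathbb F,\tau)$ is again listed as open in [CA].

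### 1.3 New results

Call a filtration $\mathbb K$ *separable* if $\mathcal K_\infty$ is countably generated modulo null sets.

**Theorem A (universality).** *Let $\mathbb K$ be a separable filtration, $B$ a one-dimensional $\mathbb K$-Brownian motion, $L$ a uniform variable on $(0,1)$ independent of $\mathcal K_\infty$, and $t_0\ge0$. Put $\mathcal K^L_t=\mathcal K_t\vee\sigma(L)$. There is a $\mathbb K^L$-progressive process $\alpha$, vanishing on $[0,t_0]$, such that*
$$W=B+\int_0^\cdot\alpha_t\,dt$$
*is a Brownian motion in its natural filtration $\mathbb F$, and:*

1. *$\bigcap_{u>t}(\mathcal F_u\vee\sigma(L))=\mathcal K^L_t$ for every $t\ge t_0$;*
2. *every $\mathbb F$-local martingale is a $\mathbb K^L$-semimartingale;*
3. *$\mathbb E\int_0^\infty|\alpha_t|^p\,dt<\infty$ for every $1\le p<2$.*

*In particular, take $t_0=1$ and $\tau=L$, and suppose $\mathbb K$ is generated by $B$ on $[0,1]$. Then the progressive enlargement of $\mathbb F$ by $\tau$ satisfies (H′) and equals the progressive enlargement of $\mathbb K$ by the independent time $\tau$. Moreover $\widehat W=B$.*

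This $\tau$ is smaller than $1$ and independent of $\mathcal F_1$. Its Azéma supermartingale is therefore deterministic, it is a pseudo-stopping time avoiding all stopping times, and $\mathcal G_\tau=\mathcal G_{\tau-}$. None of these properties restricts what happens later.

**Corollary 1.**

1. *There is a one-dimensional Brownian filtration and a random time satisfying (H′) such that $\mathbb G$ carries, on $[1,2)$, infinitely many independent Brownian motions. Thus no finite family of local martingales has the representation property in $\mathbb G$.*
2. *Such a time exists on Wiener space itself, with no extra randomness.*
3. *Let $\mathbb F$ be generated by a Lévy process that is not compound Poisson with drift. Let $\mathbb H$ be any independent separable filtration, trivial up to time $1$. On an extension there is a time satisfying (H′) such that $\mathbb H\subset\mathbb G$ and every $\mathbb H$-martingale is a $\mathbb G$-martingale.*

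For example, observing one random time can create a Brownian motion in the filtration of a gamma process.

Call $\mathbb F$ **right-constant** if, for every bounded stopping time $S>0$, there is a stopping time $T>S$ such that, for each $t$,
$$\mathcal F_t\text{ and }\mathcal F_S\text{ have the same trace on }\{S\le t<T\}.\tag{1}$$
This class contains the filtrations of step processes and the jumping filtrations of Jacod–Skorokhod [JSk]. Jump times may also accumulate from the left.

**Theorem B (classification).** *Let $\mathbb F$ be any filtration.*

1. *If $\mathbb F$ is right-constant, every random time satisfying (H′) satisfies (R).*
2. *Otherwise, after adjoining an independent uniform variable, there is a bounded random time that satisfies (H′) but not (R).*

It remains to describe what holds for a given $\tau$. Let $\pi_t(dx)=\mathbb P(\tau\in dx\mid\mathcal F_t)$. For rationals $0\le s<u$, let $p_{s,u}$ be an $\mathcal F_u\otimes\mathcal B$-measurable version of $d\pi_s/d(\pi_s+\pi_u)$, and put
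$$E_{s,u}=\{p_{s,u}(\tau)=0\}.$$
This is the event that $\tau$ lies in the part of $\pi_u$ that is singular to $\pi_s$. Define $\mathbb G$-stopping times and a predictable set by
$$\zeta_s=\begin{cases}\tau&\text{on }\{\tau>s\},\\ \inf\{u\in\mathbb Q,\ u>s:\ E_{s,u}\text{ occurs}\}&\text{on }\{\tau\le s\},\end{cases}\qquad \Lambda=(0,\infty)\setminus\bigcup_{s\in\mathbb Q_+}(s,\zeta_s].$$

**Theorem C (representation for an arbitrary time).** *Assume only (H′).*

1. *If $N\in\mathcal H^2(\mathbb G)$ is orthogonal to every $\widehat M$ and does not jump at $\zeta_s$, then $N$ is constant on $[s,\zeta_s]$.*
2. *$\mathcal H^2(\mathbb G)$ is generated by the $\widehat M$, the $\mathcal J(\zeta_s,\eta)$, and the martingales carried by $\Lambda$.*
3. *Property (R) holds if*
$$\pi_u\ll\pi_s\text{ on }[0,s]\quad\text{a.s., for all rational }0\le s<u.\tag{AC}$$
4. *Condition (AC) holds for honest times, for thin times, under immersion, and under Jacod's absolute continuity hypothesis. It also holds if there is a strictly positive $\mathbb G$-adapted process $Y$ such that $YM$ is a $\mathbb G$-supermartingale for every bounded nonnegative $\mathbb F$-martingale $M$.*

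The last condition is the deflator form of "no arbitrage of the first kind", for an insider who may trade all bounded $\mathbb F$-martingales. By Theorem A, the third family in part 2 cannot be dropped, and its multiplicity has no general bound.

**Corollary 2 (sharp Brownian criteria).** *Let $\mathbb F$ be generated by a Brownian motion $W$, assume (H′), and write $W=\widehat W+D$. Let $\Sigma$ be the set of $t>\tau$ having no neighbourhood on which $D$ is absolutely continuous with square-integrable derivative. Then $\Lambda\subset\Sigma$, and:*

1. *If $\Sigma$ is a.s. empty, (R) holds. Square integrability cannot be weakened to $p$-integrability for all $p<2$.*
2. *If $\Sigma$ is a.s. countable, every continuous $\mathbb G$-local martingale null at $0$ is a stochastic integral of $\widehat W$. For every uncountable closed set $P\subset(1,\infty)$, this conclusion fails in some example with $\Sigma\subset P$.*

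### 1.4 Ideas and their sources

In Theorem A, the digits of $\tau$ form a secret key. The key is used to write the information of $\mathbb K$ into the signs of increments of $W$. Right-continuity makes the transmission instantaneous. Each sign is placed in one of many slots, chosen secretly, and this preserves (H′).

The encoding is the one-time pad, and hiding the time of transmission is a device from covert communication [BGT]. That right-continuity can add information is classical, as in Barlow's example of the sign after a last zero [Ba]. Cohen [Co] used it to recover a Brownian motion from a random measure.

The localization in Theorem C is in the spirit of Song's local solution method [So]. Imkeller–Perkowski [IP] linked deflators with absolute continuity of conditional laws. The positive assertion of Corollary 2(1) is close to the Girsanov arguments of [FKK] and [JS]; the new point there is its sharpness.

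## 2. Conventions

All σ-fields are completed. We use the general theory of processes as in [DM]. Orthogonality means strong orthogonality. A martingale $N$ is *carried by* a predictable set $C$ if $N=1_C\cdot N$. For a partition $(t_i)$ we write $\Delta_iX=X_{t_{i+1}}-X_{t_i}$.

We need two standard facts. First, $\|\widehat M\|\le\|M\|$. Second, for $N\in\mathcal H^2(\mathbb G)$ and bounded predictable $H$,
$$\mathbb E\big[N_\infty\,(H\cdot\mathcal J(T,\eta))_\infty\big]=\mathbb E[H_T\,\eta\,\Delta N_T;\ 0<T<\infty].\tag{2}$$
Thus (R) holds if and only if every $N\in\mathcal H^2(\mathbb G)$ that is orthogonal to all $\widehat M$ and does not jump at $\tau$ is zero.

A *sign* is a $\{-1,1\}$-valued variable. A *key* is a sequence $(I_n,\ell_n)_{n\ge1}$ of independent pairs, the $n$-th uniform on $\{1,\dots,4^n\}\times\{-1,1\}$. Cutting a binary expansion into blocks of lengths $2n+1$ identifies a key with a uniform variable $L$ on $(0,1)$.

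## 3. Hidden signs preserve semimartingales

**Lemma 1.** *Let $\mathbb F$ be any filtration. For $n\ge1$ and $1\le j\le4^n$, let $m^{n,j}$ be martingales bounded by $1$, null at $0$, and carried by pairwise disjoint predictable sets $C_{n,j}$.*

*Let the $I_n$ be independent, uniform on $\{1,\dots,4^n\}$, and independent of $\mathcal F_\infty$. Given $\mathcal F_\infty\vee\sigma(I)$, let the $\sigma_n$ be independent signs with means $m_\infty^{n,I_n}$. Let $\mathcal A$ be a σ-field independent of $\mathcal F_\infty\vee\sigma(I,\sigma)$.*

*Then (H′) holds for every filtration $\mathbb G$ with*
$$\mathcal F_t\subset\mathcal G_t\subset\bigcap_{u>t}\big(\mathcal F_u\vee\sigma(I,\sigma)\vee\mathcal A\big).$$

*Proof.* Fix $r$. For each possible value $(j,e)$ of $(I_n,\sigma_n)_{n\le r}$, put
$$q^{j,e}_t=\prod_{n\le r}\big(1+e_nm_t^{n,j_n}\big).\tag{3}$$
Distinct factors have zero bracket. Hence $q^{j,e}$ is a bounded martingale, and
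$$dq^{j,e}=\sum_{n\le r}e_n\prod_{k\ne n}\big(1+e_km_-^{k,j_k}\big)\,dm^{n,j_n}.$$
Also, $q^{j,e}_\infty$ is the density of the conditional law of $(I_n,\sigma_n)_{n\le r}$ given $\mathcal F_\infty$, relative to the uniform law. Write $\operatorname{Av}$ for the uniform average over $(j,e)$.

Let $M\in\mathcal H^2(\mathbb F)$ and let $(t_i)$ be a finite partition. Let $\theta_i$ be bounded by $1$ and measurable for $\mathcal F_{t_i}\vee\sigma(I_n,\sigma_n:n\le r)$. Freezing $(j,e)$ turns $(\theta_i)$ into a simple $\mathbb F$-predictable process $\theta^{j,e}$. Therefore
$$\Big|\mathbb E\sum_i\theta_i\Delta_iM\Big|=\Big|\operatorname{Av}\mathbb E\int\theta^{j,e}\,d[q^{j,e},M]\Big|\le\sum_{n\le r}\operatorname{Av}\mathbb E\int\prod_{k\ne n}\big(1+e_km_-^{k,j_k}\big)\,\big|d[m^{n,j_n},M]\big|.$$
Averaging over $e$ replaces the product by $1$. By the Kunita–Watanabe inequality and the disjointness of the $C_{n,j}$, the right side is at most
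$$\sum_n4^{-n}\sum_{j\le4^n}\|1_{C_{n,j}}\cdot M\|\le\sum_n2^{-n}\|M\|=\|M\|.$$

This bound does not depend on $r$. By martingale convergence it extends to $\theta_i$ measurable for $\mathcal F_{t_i}\vee\sigma(I,\sigma)$. By independence we may add $\mathcal A$. Shifting the partition by $\varepsilon\downarrow0$ extends the bound to $\mathcal G_{t_i}$-measurable $\theta_i$.

So $M$ is a $\mathbb G$-quasimartingale, hence a semimartingale. Every local martingale is the sum of a locally square-integrable one and a process of finite variation, so (H′) follows. ∎

## 4. Universality

Given intervals $(a_n,b_n)$, we can choose pairwise disjoint compact nowhere dense sets
$$C_{n,j}\subset(a_n,b_n),\qquad 0<|C_{n,j}|\le2^{-n},\qquad 1\le j\le4^n,$$
where $|\cdot|$ is Lebesgue measure. Indeed, the finitely many sets already chosen always miss a subinterval of $(a_n,b_n)$, and we place a Cantor set of positive measure there. We call these sets *slots*.

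**Proposition 2.** *Let $\mathbb K,B,L$ be as in Theorem A. Let $0\le a_n<b_n$, and let $\xi_n$ be a $\mathcal K_{a_n}$-measurable sign. There are $\mathbb K^L$-progressive processes $\alpha^n$, vanishing outside $(a_n,b_n)$ and satisfying $\mathbb E\int(\alpha^n_t)^2dt\le2\log2$, with the following properties.*

- *With $\alpha=\sum_n\alpha^n$, the process $W=B+\int\alpha\,dt$ is a Brownian motion in its natural filtration $\mathbb F$.*
- *Parts 2 and 3 of Theorem A hold.*
- *$\xi_n$ is $\mathcal F_{b_n}\vee\sigma(L)$-measurable.*
- *$\alpha^n_t$ is $\mathcal F_t\vee\sigma(L,\xi_n)$-measurable.*

*Proof.* **Step 1: an auxiliary model.** On another probability space, take a Brownian motion $W$ with natural filtration $\mathbb F$, and indices $I_n$ as in Lemma 1. Put
$$X^{n,j}_t=\int_0^t1_{C_{n,j}}\,dW,\qquad v_{n,j}(t)=|C_{n,j}\cap(t,\infty)|,\qquad\sigma_n=\operatorname{sgn}X^{n,I_n}_\infty.$$
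The slots are disjoint, so $(I,\sigma)$ is a key.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Dropping the indices $(n,j)$, the martingale $m_t=\mathbb E[\operatorname{sgn}X_\infty\mid\mathcal F_t]$ satisfies
$$m=2\Phi(X/\sqrt v)-1,\qquad dm=k\,dW,\qquad k=2\cdot1_C\,v^{-1/2}\varphi(X/\sqrt v)$$
while $v>0$. Once $v=0$ we set $k=0$. Then $\mathbb E\int k^2dt=1$.

Let $\psi=\varphi/\Phi$. Using the slot $(n,I_n)$, define
$$\alpha^n=\frac{\sigma_nk}{1+\sigma_nm}=1_C\,\frac{\sigma_n}{\sqrt v}\,\psi\Big(\frac{\sigma_nX}{\sqrt v}\Big),\tag{4}$$
with $\alpha^n=0$ where $v=0$.

**Step 2: estimates.** Given $\mathcal F_t$ and $I_n$, the sign $\sigma_n$ equals $\pm1$ with probability $(1\pm m_t)/2$. The corresponding conditional means of $|\alpha^n_t|$ and $(\alpha_t^n)^2$ are therefore $|k_t|$ and $k_t^2/(1-m_t^2)$.

Write $\|\cdot\|_2$ for the norm of $L^2(d\mathbb P\,dt)$. For $\mathbb F$-predictable $h$, the first formula gives
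$$\mathbb E\int|h\alpha|\,dt=\sum_n4^{-n}\sum_j\mathbb E\int|hk^{n,j}|\,dt\le\sum_n4^{-n}\sum_j\|h1_{C_{n,j}}\|_2\le\|h\|_2.\tag{5}$$

The function $g(x)=\frac12[(1+x)\log(1+x)+(1-x)\log(1-x)]$ satisfies $0\le g\le\log2$ and $g''(x)=1/(1-x^2)$. Itô's formula for $g(m)$, with localization, gives $\mathbb E\int(\alpha^n)^2dt\le2\log2$.

The $\alpha^n$ have disjoint supports, of measure at most $2^{-n}$. By Hölder's inequality, for $1\le p<2$,
$$\mathbb E\int|\alpha|^pdt\le(2\log2)^{p/2}\sum_n2^{-n(1-p/2)}<\infty.\tag{6}$$

**Step 3: removing the drift.** Conditionally on $(I_n,\sigma_n)_{n\le r}=(j,e)$, the law of $W$ has density process (3). By Girsanov's theorem for absolutely continuous measures,
$$W-\sum_{n\le r}\int\alpha^n\,dt$$
is a Brownian motion under each of these conditional laws. It is thus a Brownian motion independent of $(I_n,\sigma_n)_{n\le r}$.

By (6), these processes converge uniformly as $r\to\infty$. Hence $B^\circ=W-\int\alpha\,dt$ is a Brownian motion independent of $(I,\sigma)$.

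**Step 4: causal inversion.** For the slot $(n,I_n)$, formula (4) gives
$$X_t=\int_0^t1_C\,dB^\circ+\int_0^t1_C(u)\frac{\sigma_n}{\sqrt{v(u)}}\,\psi\Big(\frac{\sigma_nX_u}{\sqrt{v(u)}}\Big)du.$$
The function $\psi$ is Lipschitz. On compact intervals where $v>0$, Picard iteration therefore expresses $X_t$, and hence $\alpha_t^n$, as a measurable function of $B^\circ|_{[0,t]}$, $I_n$ and $\sigma_n$.

Consequently $W=\Psi(B^\circ,I,\sigma)$ for a measurable map $\Psi$. The values of $W$ and $\alpha$ up to time $t$ involve only $B^\circ|_{[0,t]}$ and the pairs $(I_n,\sigma_n)$ with $a_n<t$.

**Step 5: encoding.** Return to the given space. Identify $L$ with a key $(I,\ell)$ and set
$$\sigma_n=\xi_n\ell_n,\qquad W=\Psi(B,I,\sigma).$$
Conditionally on $\mathcal K_\infty$, the sequence $(I,\sigma)$ is again a key. So $(B,I,\sigma)$ has the same law as $(B^\circ,I,\sigma)$ in the auxiliary model. It follows that $W$ is a Brownian motion in its own filtration, that (4)–(6) hold, and that
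$$\xi_n=\ell_n\operatorname{sgn}X_\infty^{n,I_n}.$$
The right side is $\mathcal F_{b_n}\vee\sigma(L)$-measurable. The measurability claim for $\alpha^n_t$ follows from (4).

If $a_n<t$, then $\sigma_n$ is $\mathcal K^L_t$-measurable. By Step 4, $W$ and the $\alpha^n$ are $\mathbb K^L$-progressive. By independence, $\mathbb K^L$ is right-continuous and $B$ is a $\mathbb K^L$-Brownian motion.

For simple $\mathbb F$-predictable $h$,
$$h\cdot W=h\cdot B+\int h\alpha\,dt.\tag{7}$$
By (5), this identity extends to all $\mathbb F$-predictable $h$ with $\|h\|_2<\infty$. Itô's representation theorem and localization give part 2 of Theorem A. ∎

**Proof of Theorem A.** For each rational $a>t_0$, choose countably many signs generating $\mathcal K_a$. This is possible because $L^2(\mathcal K_a)$ is separable. Enumerate as $(\xi_n,a_n,b_n)$ all triples $(\xi,a,b)$ in which $\xi$ is one of these signs and $b>a$ is rational.

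Proposition 2 gives $\mathcal K_a\subset\mathcal F_b\vee\sigma(L)$ for all rationals $t_0<a<b$. Hence, for $t\ge t_0$,
$$\mathcal K_t^L\subset\bigcap_{u>t}(\mathcal F_u\vee\sigma(L))\subset\bigcap_{u>t}\mathcal K_u^L=\mathcal K_t^L.$$

For the last assertion, $W=B$ on $[0,1]$, so the two progressive enlargements agree before time $1$. They agree from time $1$ on by part 1. Hypothesis (H′) passes from $\mathbb K^L$ to the smaller filtration $\mathbb G$ by Stricker's theorem. Finally, $B$ is a $\mathbb G$-Brownian motion and $W-B$ is continuous with finite variation, so $\widehat W=B$. ∎

**Proof of Corollary 1.** (1) Apply Theorem A to the filtration generated by $B$ and the processes $\beta^k_{(t-1)^+}$, where $\beta^1,\beta^2,\dots$ are further independent Brownian motions. If $d$ local martingales had the representation property, the bracket matrix of any family of continuous martingales would have density of rank at most $d$. This is impossible.

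(2) Let $(W,\tau)$ be as in (1), and let $W'$ be the coordinate process on Wiener space. The variable
$$U=\sum_{k\ge1}2^{-k}1_{\{W'_{k+2}>W'_{k+1}\}}$$
is uniform and independent of $W'|_{[0,2]}$. So there is a measurable function $\tau'$ of $(W'|_{[0,2]},U)$ such that $(W'|_{[0,2]},\tau')$ has the law of $(W|_{[0,2]},\tau)$. The two progressive enlargements are then isomorphic on $[0,2)$.

Let $M\in\mathcal H^2(\mathbb F')$. The quasimartingale bound on $[0,2]$ given by (5) and (7) depends only on this joint law. Thus $M$ is a $\mathbb G'$-semimartingale on $[0,2]$.

From time $2$ on, $\mathbb G'$ is contained in the initial enlargement of $\mathbb F'$ by $U$. On each $[0,n]$, with $n$ an integer, that enlargement adds finitely many signs, together with variables independent of those signs and of $\mathcal F'_n$. Both operations preserve semimartingales. Stricker's theorem completes the proof.

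(3) Let $X$ be the Lévy process. Choose triples for $\mathbb H$, with $t_0=1$, and slots as above. The variables $\int1_{C_{n,j}}dX$ are independent and are distributed as $X_{|C_{n,j}|}$. These laws have no atoms, since $X$ is not compound Poisson with drift [Sa, Theorem 27.4].

Choose a centred sign $Y_{n,j}$ that is a function of $\int1_{C_{n,j}}dX$. Its martingale is constant on each interval of the complement of $C_{n,j}$, so it is carried by $C_{n,j}$.

Take independent uniform indices $I_n$, and put $\sigma_n=Y_{n,I_n}$ and $\ell_n=\xi_n\sigma_n$. Let $\tau$ be the uniform variable corresponding to the key $(I,\ell)$. Lemma 1, with $\mathcal A=\mathcal H_\infty$, gives (H′). The identity $\xi_n=\ell_nY_{n,I_n}$ gives $\mathbb H\subset\mathbb G$, as before.

Fix $t$. The $\sigma_n$ with $a_n\ge t$ are independent fair signs. They are independent of $X|_{[0,t]}$, $I$ and the remaining $\sigma_n$, taken together. So the law of $(X|_{[0,t]},\tau)$ given $\mathcal H_\infty$ depends only on the $\xi_n$ with $a_n<t$.

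Thus $\mathcal F_t\vee\sigma(\tau)$ and $\mathcal H_\infty$ are conditionally independent given $\mathcal H_t$. By right-continuity, $\mathbb H$-martingales are $\mathbb G$-martingales. ∎

## 5. Proof of Theorem B

### 5.1 Right-constant filtrations

Let $N\in\mathcal H^2(\mathbb G)$ be orthogonal to all $\widehat M$, with no jump at $\tau$. We show that $N=0$. Fix a bounded $\mathbb F$-stopping time $S>0$ and a bounded $T>S$ satisfying (1).

**Step 1: measurability.** For each $t$ there are an $\mathcal F_S\vee\sigma(\tau)$-measurable $f_t$ and an $\mathcal F_S$-measurable $g_t$ such that
$$N_t=f_t\ \text{ on }\{S\le t<T\},\qquad N_t=g_t\ \text{ on }\{S\le t<T\wedge\tau\}.\tag{8}$$
Indeed, $N_t$ is $\mathcal F_u\vee\sigma(\tau\wedge u)$-measurable for every $u>t$. Apply (1) at $u=t+1/k$ and take a lower limit in $k$.

Approximating $S$ from above by dyadic times now shows that $N_S$ is $\mathcal F_S\vee\sigma(\tau)$-measurable. It also shows that $N_S$ agrees on $\{S<\tau\}$ with an $\mathcal F_S$-measurable variable.

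**Step 2: there is no jump at $S$.** The variable $\tau\wedge S$ is $\mathcal G_{S-}$-measurable. By Step 1, $\Delta N_S$ therefore agrees outside $\{\tau=S\}$ with a $\mathcal G_{S-}\vee\mathcal F_S$-measurable variable $Z$. On $\{\tau=S\}$ it vanishes.

Let $\eta$ be bounded and $\mathcal F_S$-measurable. If $M$ is the $\mathbb F$-compensated process $\eta1_{\{S\le t\}}$, then $\widehat M=\mathcal J(S,\eta)$. The variables $H_S$, with $H$ predictable for $\mathbb G$, generate $\mathcal G_{S-}$. So (2) gives
$$\mathbb E[\Delta N_S\mid\mathcal G_{S-}\vee\mathcal F_S]=0.$$
Hence $\mathbb E|\Delta N_S|=\mathbb E[\Delta N_S\operatorname{sgn}Z]=0$. This applies to every bounded, strictly positive $\mathbb F$-stopping time, including $T$.

**Step 3: $N$ is constant on $[S,T]$.** Split this interval at $T\wedge(\tau\vee S)$, and let $[U,V]$ be either piece. Then $N$ does not jump at $V$. By (8), there are $\mathcal G_U$-measurable variables $c_t$ with $N_t=c_t$ on $\{U\le t<V\}$: take $g_t$ for the first piece and $f_t1_{\{\tau\le U\}}$ for the second.

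Let $t_i=i2^{-m}$. The variable $\theta_i=1_{\{U\le t_i\}}\operatorname{sgn}(c_{t_{i+1}}-c_{t_i})$ is $\mathcal G_{t_i}$-measurable. Hence $\mathbb E\sum_i\theta_i\Delta_iN^V=0$, which yields
$$\mathbb E\sum_i|\Delta_iN|\,1_{\{U\le t_i,\ t_{i+1}<V\}}\le\mathbb E\sum_i|N_V-N_{t_i}|\,1_{\{t_i<V\le t_{i+1}\}}.$$
The right side tends to $0$ as $m\to\infty$. So $N$ takes the same value at all dyadic times in $[U,V)$, and is constant on $[U,V]$.

**Step 4: exhaustion.** Fix $0<\varepsilon<b$. Consider the $\mathbb F$-stopping times $S$ with values in $[\varepsilon,b]$ such that $N$ is constant on $[\varepsilon,S]$. This class is closed under maxima and, by Step 2, under increasing limits. It therefore has an element of maximal expectation. By Step 3, this element equals $b$. Letting $\varepsilon\downarrow0$ gives $N=0$. ∎

### 5.2 All other filtrations

Let $S>0$ be a bounded stopping time for which no $T>S$ satisfies (1).

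We use Maharam's lemma [Fr, 331B]. It states that if $\mathcal A\subset\mathcal A'$ are σ-fields whose traces differ on every non-null event of $\mathcal A'$, then some $A\in\mathcal A'$ has $\mathbb P(A\mid\mathcal A)=1/2$.

**Step 1: an event with no conditional atoms.** For $u>0$, call a non-null $A\in\mathcal F_{S+u}$ a *$u$-atom* if $\mathcal F_{S+u}$ and $\mathcal F_S$ have the same trace on $A$. For such an $A$ put
$$a_t=\mathbb P(A\mid\mathcal F_t),\qquad T_A=(S+u)\wedge\inf\{t\ge S:a_t=0\}.$$

Then $T_A$ satisfies (1). To see this, let $F\in\mathcal F_t$. Since $F\cap\{t<T_A\}\in\mathcal F_{S+u}$, there is $F_0\in\mathcal F_S$ such that
$$1_A\,1_{\{S\le t<T_A\}}(1_F-1_{F_0})=0.$$
Conditioning on $\mathcal F_t$ replaces $1_A$ by $a_t$, which is positive on $\{S\le t<T_A\}$. This proves (1).

Moreover, $T_A>S$ on $\{a_S>0\}$, an event of $\mathcal F_S$ that contains $A$. Let $\Gamma\in\mathcal F_S$ be the complement of the essential union of these events, over all $u$ and all $u$-atoms.

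If $\Gamma$ were null, we could patch countably many $T_A$ along an $\mathcal F_S$-measurable partition and obtain $T>S$ satisfying (1). Thus $\mathbb P(\Gamma)>0$, and $\Gamma$ contains no $u$-atom for any $u$. Shrinking $\Gamma$, we may assume that $S>\delta$ on $\Gamma$ for some $\delta>0$.

**Step 2: nearly fair coins just after $S$.** Put $\varepsilon_1=1$. Given $\varepsilon_k$, Maharam's lemma on $\Gamma$ provides $A_k\in\mathcal F_{S+\varepsilon_k}$ with $\mathbb P(A_k\mid\mathcal F_S)=\frac121_\Gamma$. By right-continuity, choose $0<\varepsilon_{k+1}<\varepsilon_k/2$ such that
$$\mathbb E\big|\mathbb P(A_k\mid\mathcal F_{S+\varepsilon_{k+1}})-\tfrac121_\Gamma\big|\le2^{-k}.$$
Put $Y_k=1_{A_k}-\mathbb P(A_k\mid\mathcal F_{S+\varepsilon_{k+1}})$. Then $Y_k$ vanishes outside $\Gamma$, and $|Y_k|\to\frac121_\Gamma$ a.s. The martingale of $Y_k$ is carried by $(S+\varepsilon_{k+1},S+\varepsilon_k]$.

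Relabel the $Y_k$ in lexicographic order as $Y_{n,j}$, $j\le4^n$. Their martingales satisfy the hypotheses of Lemma 1.

**Step 3: the random time.** Take $(I,\sigma)$ as in Lemma 1, and an independent fair sign $\xi$. Put $\ell_n=\xi\sigma_n$.

The martingales (3) equal $1$ at time $S$. So $(I,\ell)$ is a key conditionally on $\mathcal F_S\vee\sigma(\xi)$. Let $L$ be the corresponding uniform variable and set $\tau=\delta L$. Then $\xi$, $\tau$ and $\mathcal F_S$ are independent. Lemma 1, with $\mathcal A=\sigma(\xi)$, gives (H′).

By the strong law of large numbers, applied conditionally on $\mathcal F_\infty\vee\sigma(I)$,
$$\frac1r\sum_{n\le r}\ell_nY_{n,I_n}\longrightarrow\frac14\,\xi1_\Gamma\qquad\text{a.s.}$$
We have $\tau<S$ on $\Gamma$. So, for each $\varepsilon>0$, all but finitely many terms are $\mathcal G_{S+\varepsilon}$-measurable. Thus $\xi1_\Gamma$ is $\mathcal G_S$-measurable.

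On the other hand, $\mathcal G_{S-}\subset\mathcal F_S\vee\sigma(\tau)$. Therefore
$$\mathbb E[\xi1_\Gamma\mid\mathcal G_{S-}\vee\mathcal F_S]=0.\tag{9}$$
So $N_t=\xi1_\Gamma1_{\{S\le t\}}$ is a nonzero bounded $\mathbb G$-martingale.

Since $M-\widehat M$ is predictable, $\Delta\widehat M_S$ is $\mathcal G_{S-}\vee\mathcal F_S$-measurable. By (2) and (9), $N$ is orthogonal to every $\widehat M$. It does not jump at $\tau$. Hence (R) fails. ∎

## 6. Proof of Theorem C

We first express orthogonality without reference to the unknown drift.

**Lemma 3.** *Let $M\in\mathcal H^2(\mathbb F)$, and let $N\in\mathcal H^2(\mathbb G)$ be orthogonal to $\widehat M$. Along partitions of a bounded interval with mesh tending to $0$,*
$$\mathbb E\sum_i\theta_i\,\Delta_iN\,\Delta_iM\longrightarrow0,$$
*uniformly over $\mathcal G_{t_i}$-measurable $\theta_i$ with $|\theta_i|\le1$.*

*Proof.* The process $D=M-\widehat M$ is predictable with finite variation, so its variation is locally bounded. Let $S$ be a $\mathbb G$-stopping time such that $D^S$ has variation bounded by a constant. Write
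$$\Delta_iN\Delta_iM=\Delta_i(N-N^S)\Delta_iM+\Delta_iN^S\Delta_i(M-M^S)+\Delta_iN^S\Delta_i\widehat M^S+\Delta_iN^S\Delta_iD^S.$$

- The first term contributes at most $\|N-N^S\|\,\|M\|$, by Cauchy–Schwarz.
- The second is nonzero only if $t_i<S<t_{i+1}$. It is then at most $2\sup|N|\,|M_{t_{i+1}}-M_S|$, which tends to $0$ in $L^1$.
- The third has conditional mean zero, by orthogonality.
- By predictable projection, the fourth contributes $\mathbb E\sum_i\theta_i\int_{(t_i,t_{i+1}]}(N^S_{u-}-N^S_{t_i})\,dD^S_u$. This tends to $0$ uniformly in $\theta$, by dominated convergence.

Now let $S\uparrow\infty$. ∎

**Proof of part 1.** Fix $s$ and write $\zeta=\zeta_s$. Replacing $N$ by $1_{(s,\zeta]}\cdot N$, we may assume that $N_s=0$ and that $N$ is stopped at $\zeta$.

**Step 1: a reference space.** Put $\kappa=\tau$ on $\{\tau\le s\}$ and $\kappa=\infty$ otherwise. This variable is $\mathcal G_s$-measurable. On $\Omega\times[0,\infty]$ define
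$$\bar{\mathbb P}(d\omega,dx)=\mathbb P(d\omega)\,\mathbb P(\kappa\in dx\mid\mathcal F_s)(\omega),\qquad\bar{\mathcal F}_t=\mathcal F_t\otimes\mathcal B\quad(t\ge s).$$
For bounded $\mathcal F_\infty$-measurable $g$ and bounded Borel $f$,
$$\bar{\mathbb E}[g(\omega)f(x)\mid\bar{\mathcal F}_t]=f(x)\,\mathbb E[g\mid\mathcal F_t].\tag{10}$$
These products are total in $L^2$, so the completion of $\bar{\mathbb F}$ is right-continuous.

For a function $\chi$ on the product space, write $\chi(\kappa)$ for $\omega\mapsto\chi(\omega,\kappa(\omega))$. We claim:
$$\text{if }\chi\text{ is }\bar{\mathcal F}_t\text{-measurable and }\bar{\mathbb P}\text{-null, then }\chi(\kappa)=0\text{ a.s. on }\{t<\zeta\}.\tag{11}$$
On $\{\tau>s\}$, this holds because $\mathbb P(\tau>s\mid\mathcal F_s)>0$ there.

For the other case, note that $\chi(\omega,\cdot)=0$ holds $\pi_s$-a.e. on $[0,s]$. For rational $u>t$, it follows that $\chi\,p_{s,u}=0$ holds $\pi_u$-a.e. on $[0,s]$. Thus $\chi(\tau)=0$ a.s. on $\{\tau\le s\}\setminus E_{s,u}$, which contains $\{\tau\le s,\ u<\zeta\}$. Letting $u\downarrow t$ proves (11).

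**Step 2: densities.** Let $V$ be a nonnegative uniformly integrable $\mathbb G$-martingale. By (11), the measure
$$A\mapsto\mathbb E[V_t1_A(\kappa);\ t<\zeta]$$
on $\bar{\mathcal F}_t$ has a density with respect to $\bar{\mathbb P}$. These densities form a nonnegative supermartingale, because the events $\{t<\zeta\}$ decrease. Its mean $\mathbb E[V_\infty;t<\zeta]$ is right-continuous, so it has a càdlàg version.

Denote this supermartingale by $q$ when $V=1$, and by $y^\pm$ when $V_\infty=N_\infty^\pm$. Put $y=y^+-y^-$. For $\bar{\mathcal F}_t$-measurable $\chi$,
$$\bar{\mathbb E}[\chi q_t]=\mathbb E[\chi(\kappa);\ t<\zeta]\tag{12}$$
whenever either side is defined.

Fix $t\ge s$. For $u>t$ we have $\tau\wedge u=\kappa\wedge u$ on $\{u<\zeta\}$. So $N_t=n^u(\kappa)$ there, for some $\bar{\mathcal F}_u$-measurable $n^u$. The function $\liminf_kn^{t+1/k}$ is $\bar{\mathcal F}_u$-measurable for every $u>t$. It is therefore $\bar{\mathbb P}$-a.s. equal to an $\bar{\mathcal F}_t$-measurable function $n_t$. Using (11) at times $u\downarrow t$, and then (12), we get
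$$N_t=n_t(\kappa)\ \text{ on }\{t<\zeta\},\qquad y_t=n_tq_t\quad\bar{\mathbb P}\text{-a.s.}$$

**Step 3: Riemann sums.** Fix $k\ge1$ and $b>s$, and let
$$T=\inf\{t\ge s:\ q_t<1/k\ \text{ or }\ q_t+y_t^++y_t^->k\}.$$
Divide $[s,b]$ into $2^m$ equal parts by points $t_i$. Let $\chi_i$ be an $\bar{\mathcal F}_{t_i}$-measurable indicator equal a.s. to $1_{\{t_i<T\}}$. Put
$$U_m=\sum_i\chi_i(\Delta_iy-n_{t_i}\Delta_iq)=\sum_i\chi_i\,q_{t_{i+1}}\Delta_in.$$
We claim that, in $L^1(\bar{\mathbb P})$,
$$U_m\longrightarrow U:=y_{T\wedge b}-\int_{(s,T\wedge b]}\frac{y_{t-}}{q_{t-}}\,dq_t.\tag{13}$$

Note that $y_s=0$, and that $|n_{t_i}|\le k^2$ on $\{t_i<T\}$. Let $T_m$ be the first partition point at or after $T\wedge b$. The part of $U_m$ coming from $(T\wedge b,T_m]$ is at most
$$|y_{T_m}-y_{T\wedge b}|+k^2|q_{T_m}-q_{T\wedge b}|.$$
This tends to $0$ in $L^1$. Indeed, for each of the nonnegative supermartingales $q$ and $y^\pm$, the values at $T_m$ converge a.s. and their means do not exceed the mean of the limit. The lemmas of Fatou and Scheffé then apply.

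On $(s,T\wedge b]$ the step integrands converge boundedly to $y_-/q_-$. The stopped supermartingale $q^{T\wedge b}$ has an integrable supremum, so it is an $H^1$ martingale minus an integrable increasing process. Dominated convergence and Davis' inequality now give (13).

**Step 4: the limit is zero.** Take $f,g$ as in (10), bounded by $1$. Put $M_t=\mathbb E[g\mid\mathcal F_t]$ and $\theta_i=\chi_i(\kappa)f(\kappa)$. The variable $\theta_i$ is $\mathcal G_{t_i}$-measurable. By (10) and (12),
$$\bar{\mathbb E}[U_mfg]=\sum_i\mathbb E\big[\theta_i\,\Delta_iN\,M_{t_{i+1}};\ t_{i+1}<\zeta\big].$$
Since $N$ is stopped at $\zeta$, removing the restriction $t_{i+1}<\zeta$ changes this sum by at most
$$\mathbb E\sum_i|N_\zeta-N_{t_i}|\,1_{\{t_i<\zeta\le t_{i+1}\}}.$$
This tends to $0$ because $N$ does not jump at $\zeta$.

Since $N$ is a martingale, the unrestricted sum equals $\mathbb E\sum_i\theta_i\Delta_iN\Delta_iM$. This tends to $0$ by Lemma 3. Thus $\bar{\mathbb E}[Ufg]=0$ for all $f,g$, and $U=0$.

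**Step 5: conclusion.** As $b$ is arbitrary, $y^T$ solves the linear equation
$$dy^T=y^T_-\,1_{(s,T]}\,q_-^{-1}\,dq,\qquad y_s^T=0.$$
Hence $y^T=0$.

On $\{q_b>0\}$, the nonnegative supermartingale $q$ is bounded away from $0$ on $[s,b]$. So $T\ge b$ there for large $k$, and $y_b=0$. By (12),
$$\mathbb E[|N_b|;\ b<\zeta]=\bar{\mathbb E}[|n_b|q_b]=0.$$
Thus $N$ vanishes on $[s,\zeta)$. It does not jump at $\zeta$, so $N=0$. ∎

**Proof of parts 2 and 3.** Let $N$ be orthogonal to the first two families. By (2) and part 1, it is constant on every $[s,\zeta_s]$, so it is carried by $\Lambda$. This proves part 2.

Under (AC), $\zeta_s=\infty$ on $\{\tau\le s\}$. Each $\zeta_s$ then equals $\tau$ or $\infty$, and $\Lambda$ is empty. This proves part 3. ∎

**Lemma 4.** *Let $s<u$ be rational. Suppose a random variable $Y\ge0$ satisfies*
$$\mathbb E[Yg\mid\mathcal G_s]\le\mathbb E[g\mid\mathcal F_s]$$
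*for all bounded $\mathcal F_u$-measurable $g\ge0$. Then $Y=0$ a.s. on $E_{s,u}\cap\{\tau\le s\}$.*

*Proof.* For bounded Borel $f\ge0$ vanishing outside $[0,s]$, the variable $f(\tau)$ is $\mathcal G_s$-measurable. So $\mathbb E[Ygf(\tau)]\le\mathbb E[g\,\pi_s(f)]$.

This inequality extends from rectangles to $\mathcal F_u\otimes\mathcal B([0,s])$. Thus the measure $A\mapsto\mathbb E[Y1_A(\tau)]$ is dominated there by $\mathbb P(d\omega)\pi_s(\omega,dx)$. The latter measure does not charge $\{p_{s,u}=0\}$. ∎

**Proof of part 4.**

- If a deflator $Y$ exists, apply Lemma 4 to $Y_u/Y_s$.
- Under immersion, $\pi_u=\pi_s$ on $[0,s]$.
- Under Jacod's hypothesis, $\pi_t(dx)=\rho_t(x)\nu(dx)$ for nonnegative martingales $\rho(x)$. These stay at $0$ once they reach it, so $\pi_u\ll\pi_s$.
- Let $\tau$ be honest, or thin (its graph is covered by countably many graphs of stopping times). On $\{\tau\le s\}$ it equals one of countably many $\mathcal F_s$-measurable variables $x_k$. Since $\mathbb E[\pi_u(\{x_k\})\mid\mathcal F_s]=\pi_s(\{x_k\})$, condition (AC) follows. ∎

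## 7. Proof of Corollary 2

**The inclusion $\Lambda\subset\Sigma$.** Fix rationals $s<u$. For $t\ge s$ let
$$e(t)=\sup\sum_i\frac{(\Delta_iD)^2}{t_{i+1}-t_i},$$
the supremum being over partitions of $[s,t]$. It equals $\int_s^t(D')^2$ if $D$ is absolutely continuous on $[s,t]$, and is infinite otherwise. The process $e$ is adapted, increasing and left-continuous.

Put $S=\inf\{t\ge s:e(t)>k\}$. On $(s,S]$ we have $dD=\alpha\,dt$, with $\alpha$ predictable and $\int_s^S\alpha^2dt\le k$. Let
$$Z=\mathcal E\big(-(\alpha1_{(s,S]})\cdot\widehat W\big).$$

Let $M=M_0+h\cdot W$ be a bounded nonnegative $\mathbb F$-martingale. Approximating $h$ by simple processes gives $\widehat M=h\cdot\widehat W$, and $dM=h\,d\widehat W+h\alpha\,dt$ on $(s,S]$. So $ZM^S$ is a nonnegative local martingale from time $s$ on, hence a supermartingale.

Apply Lemma 4 to $Y=Z_u1_{\{S\ge u\}}$ and let $k\to\infty$. It follows that a.s. $E_{s,u}$ does not occur on $\{\tau\le s,\ e(u)<\infty\}$. Hence every $t>\tau$ outside $\Sigma$ lies in some $(s,\zeta_s)$. Also $(0,\tau]\subset(0,\zeta_0]$. Therefore $\Lambda\subset\Sigma$.

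**Part 1.** If $\Sigma$ is empty, compactness gives $e(u)<\infty$ on $\{\tau<s\}$, so $E_{s,u}$ does not occur there. On $\{\tau=s\}$ we have $\pi_s(\{s\})>0$ a.s., so $E_{s,u}$ does not occur there either. Thus (AC) holds, and so does (R).

For sharpness, take the example of Corollary 1(1). It violates (R), and its drift is $p$-integrable for all $p<2$ by Theorem A(3).

**Part 2.** By localization, it suffices to treat a continuous martingale in $\mathcal H^2(\mathbb G)$. Subtract its projection on the integrals of $\widehat W$. The remainder is continuous and orthogonal to every $\widehat M$. By Theorem C(1), it is carried by the countable set $\Lambda$, so it is zero.

For sharpness, we may assume that $P$ is compact and perfect. Let $c$ be the distribution function of an atomless probability measure on $P$. Let $B$ and $\beta$ be independent Brownian motions, put $N_t=\beta_{c(t)}$, and let $\mathbb K$ be generated by $B$ and $N$.

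For each $a$ in a countable dense subset of $P$, choose countably many signs generating $\sigma(N_a)$. List the resulting pairs $(\xi,a)$ as $(\xi_n,a_n)$, repeating each pair infinitely often. Put $b_n=a_n+1/n$, apply Proposition 2, and take $\tau=L$. Then (H′) holds.

Because of the repetitions, each $\xi_n$ is $\mathcal G_{a_n}$-measurable. This has two consequences.

First, $\alpha$ is $\mathbb G$-adapted, so $\widehat W=B$ and $D=\int\alpha\,dt$. A compact interval disjoint from $P$ meets only finitely many $(a_n,b_n)$, and each $\alpha^n$ is square integrable. Hence $\Sigma\subset P$.

Second, $N$ is $\mathbb G$-adapted. Indeed, if $c(t)>0$, the first time at which $c$ reaches $c(t)$ is a limit from the left of the chosen points $a$, and $N$ is continuous. Since $\mathbb G\subset\mathbb K^L$, the process $N$ is a nonzero continuous $\mathbb G$-martingale orthogonal to $\widehat W$. ∎
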